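\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{The $q$-difference Noether problem for Weyl groups}
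\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the skew field of $q$-difference operators on a torus is isomorphic to its own subfield of invariants under any finite reflection group of the character lattice. There is no restriction on the type, the lattice, the ground field or the value of $q$. In the classical limit we obtain the rationality of $(T\times T)/W$, with explicit log-canonical coordinates.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Noether's problem for difference operators}
Let $T$ be a split torus over a field $k$, with character lattice $L$ and cocharacter lattice $L'$, and let $q\in k^\times$. The algebra of $q$-difference operators on $T$ has the basis $X^\mu Y^\lambda$ ($\mu\in L$, $\lambda\in L'$), with the commutation rule $X^\mu Y^\lambda=q^{\langle\mu,\lambda\rangle}Y^\lambda X^\mu$. It is a quantum torus, and its skew field of fractions $F$ is an example of a \emph{quantum Weyl field}. The $q$-difference Noether problem of Futorny and Hartwig~\cite{FH} (see also~\cite{FS}) asks whether the invariants of a reflection group in $F$ form a quantum Weyl field again.

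For differential operators on a vector space the analogous problem has a positive solution for all complex reflection groups~\cite{EFOS}. There one can use the basic invariants as new coordinates. This is impossible for $q$-difference operators, which are destroyed by nonlinear changes of coordinates. Thus the rationality of $T/W$, proved by Farkas~\cite{Fa}, does not answer the question. In characteristic zero, the problem was solved for the symmetric group in~\cite{FH}, and for its extensions by certain groups of rescalings of the variables in~\cite{FH,H}. When $\dim T=1$, the inversion was treated by Stafford and Van den Bergh~\cite[\S13.6]{SV}, and the other finite subgroups of $SL(2,\BZ)$ by Fryer~\cite{Fr}.

\subsection{Weyl groups}
Let $W\subset GL(L)$ be any finite group generated by reflections. Our main result is an explicit isomorphism of $k$-algebras
\begin{equation}\label{E:main}
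\Phi\colon F\xrightarrow{\ \sim\ }F^W
\end{equation}
for every field $k$ and every $q\in k^\times$, see Theorem~\ref{T:main}. Roots of unity are allowed, and the characteristic may divide $|W|$. The theorem also applies when $L'$ is not dual to $L$. More generally, it applies to any $W$-lattice in the sum of two reflection representations, equipped with an invariant alternating form. In Corollary~\ref{C:transl} we allow rescalings as well.

For $q=1$ it follows that $(T_1\times T_2)/W$ is rational for any two tori $T_1,T_2$ that are $W$-equivariantly isogenous to $T$, see Corollary~\ref{C:rational}. For arbitrary parameters we identify the ring of fractions of a double affine Hecke algebra with a matrix ring over a quantum Weyl field, see Corollary~\ref{C:daha}.

\subsection{Toda coordinates}
The generators of $F^W$ that we construct are coordinates of the $q$-difference Toda lattice. That Toda coordinates form a birational chart on such a quotient is an idea going back, in the additive case, to Kostant~\cite{Ko}. The multiplicative case is related to the equivariant $K$-theory of the affine Grassmannian~\cite{BFM}. For $GL(n)$ these coordinates appear as cluster variables in~\cite{CW,SS}. For the classical types, $q$-commuting Macdonald operators of this kind were studied by Di Francesco and Kedem~\cite{DK}.

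The closest earlier work is that of Kato~\cite{Ka}. He embeds the equivariant $K$-theory of the affine Grassmannian into a quantum torus, using semi-infinite flag manifolds and quantum $K$-theory. In his setting $k=\BC(q)$ with $q$ an indeterminate, $L$ is the weight lattice of a group with simply connected derived subgroup, and $L'$ is the dual lattice. In that case~\eqref{E:main} is essentially contained in his results, and our formula~\eqref{E:MN} is modelled on the relation between line bundles and Schubert divisors that underlies them. The new cases include the specializations of $q$, positive characteristic, and the remaining lattices, among them the sum of two copies of a weight lattice which is not simply laced.

Our proof does not use geometry. We define the generators by affine Demazure operators in Section~\ref{S:ops}. In Section~\ref{S:whit} we find their relations for real $q$, by letting them act on orthogonal polynomials. In Section~\ref{S:proof} we show that they generate $F^W$, and that this property survives every specialization. General lattices are treated in Section~\ref{S:lattices}.

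\section{Invariant difference operators}\label{S:ops}

\subsection{Two root systems}\label{SS:roots}
Let $V$ be a $\BQ$-vector space with a positive definite form $(\,,)$. Let $R,R'\subset V$ be irreducible reduced root systems spanning $V$, with the same Weyl group $W$ of isometries. The basic examples are $R'=R^\vee$ and $R'=R$. For $\alpha\in R$ let $\alpha'\in R'$ be its positive multiple, and put $d_\alpha=(\alpha,\alpha')/2$. Writing $\langle v,\alpha^\vee\rangle=2(v,\alpha)/(\alpha,\alpha)$, we have
\begin{equation}\label{E:d}
(v,\alpha)=d_\alpha\langle v,\alpha'^\vee\rangle,\qquad (v,\alpha')=d_\alpha\langle v,\alpha^\vee\rangle .
\end{equation}
Let $Q\subset P$ and $Q'\subset P'$ be the root and weight lattices. Fix simple roots $\alpha_i$, $i\in I$. Let $\omega_i,\omega'_i$ be the fundamental weights, and let $P_-,P'_-$ be the monoids of antidominant weights.

Put $C=\sum_i\BQ_{\ge0}\alpha_i$, and let $\conv(v)\subset V$ be the convex hull of the orbit $Wv$. For antidominant $v,v'$ we have the standard equalities
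\begin{equation}\label{E:conv}
\conv(v)=\bigcap_{w\in W}w(v+C),\qquad \conv(v)+\conv(v')=\conv(v+v').
\end{equation}
We fix a total order on $V$, compatible with addition, in which the nonzero elements of $C$ are positive. An antidominant $v$ is then the least element of $\conv(v)$.

\subsection{The quantum torus}\label{SS:torus}
Let $K$ be a field equipped with a homomorphism $\BQ\to K^\times$, $r\mapsto q^r$, which need not be injective. Let $A$ be the $K$-algebra with the basis $X^\mu Y^\lambda$ ($\mu\in P$, $\lambda\in P'$) and the relations
$$X^\mu X^{\mu'}=X^{\mu+\mu'},\qquad Y^\lambda Y^{\lambda'}=Y^{\lambda+\lambda'},\qquad X^\mu Y^\lambda=q^{(\lambda,\mu)}Y^\lambda X^\mu .$$
It is a noetherian domain, and we denote its skew field of fractions by $F$. The group $W$ acts by $w(X^\mu Y^\lambda)=X^{w\mu}Y^{w\lambda}$.

Let $K[P]$ be the span of the $X^\mu$, let $K(P)$ be its fraction field, and put $\cD=\bigoplus_{\lambda\in P'}K(P)Y^\lambda\subset F$. The \emph{initial term} $\ini(u)$ of a nonzero $u=\sum g_\lambda Y^\lambda\in\cD$ is its nonzero term with the least $\lambda$. We have $\ini(uv)=\ini(u)\ini(v)$.

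We write $\tr=\sum_{w\in W}w$. The next lemma will be applied to $A$ and to tensor products of such algebras.

\begin{Lem}\label{L:trace}
Let a finite group $W$ act on a noetherian domain $A$ with skew field of fractions $F$. Suppose that $W$ preserves a commutative subring $A_1$ and acts faithfully on it. Then every element of $F^W$ has the form $\tr(u)\tr(v)^{-1}$ with $u,v\in A$.
\end{Lem}

\begin{proof}
Let $f\in F^W$, and choose $0\ne v\in A$ with $fv\in A$. By Dedekind's lemma there are $g_1,\dots,g_{|W|}\in A_1$ such that the matrix $(w(g_j))$ is invertible over the fraction field of $A_1$. Hence $\tr(vg_j)=\sum_ww(v)w(g_j)$ is nonzero for some $j$. It remains to note that $f\tr(vg_j)=\tr(fvg_j)$.
\end{proof}

\subsection{Demazure operators}\label{SS:dem}
We view $\mu+r\in P\oplus\BQ$ as the affine function $v\mapsto(v,\mu)+r$ with gradient $\mu$, and we put $X^{\mu+r}=q^rX^\mu$. The extended affine Weyl group $\hW=P'\rtimes W$ acts on $V$, with $t_\lambda(v)=v+\lambda$. It acts on affine functions by $x\xi=\xi\circ x^{-1}$, and hence on $K(P)$. Since $t_\lambda(X^\mu)=q^{-(\lambda,\mu)}X^\mu$, we can identify $t_\lambda$ with $Y^\lambda$ in the skew group ring
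$$\cS=K(P)\rtimes\hW=\cD\rtimes W.$$

The \emph{affine roots} are the functions $a=\alpha+md_\alpha$ with $\alpha\in R$, $m\in\BZ$. By~\eqref{E:d} they are permuted by $\hW$, and their zero sets are the reflection hyperplanes of $Q'\rtimes W$. Such a root is positive if $m>0$, or if $m=0$ and $\alpha>0$. Let $\alpha_i$, $i\in I\sqcup\{0\}$, be the simple affine roots, let $s_i$ be the corresponding reflections, and let $\Omega\subset\hW$ be the subgroup of elements of length zero; see~\cite[Chapters~1, 2]{M}. The Demazure operators
$$D_i=(1-X^{-\alpha_i})^{-1}(1-X^{-\alpha_i}s_i)\in\cS$$
satisfy $D_i^2=D_i=s_iD_i$ and the braid relations~\cite{KK}. For a reduced expression $x=s_{i_1}\cdots s_{i_l}\pi$ with $\pi\in\Omega$, the element $D_x=D_{i_1}\cdots D_{i_l}\pi$ therefore depends only on $x$.

The ring $\cS$ acts on $K(P)$. It also acts on $\cD$, with $\cD$ acting by left multiplication and $W$ by automorphisms. We denote this second action by $*$. For $h\in\cS$ and $f\in K(P)^W$ we have $hf=(h*1)f$. Since $D_w*1=1$ for $w\in W$, the difference operator
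$$O_\lambda=D_x*1\in\cD,\qquad x\in t_\lambda W,$$
depends only on $\lambda=x(0)\in P'$.

Let $x_\lambda$ be the shortest element of $t_\lambda W$. For a reduced expression of $x_\lambda$ as above, the roots $a_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are exactly the positive affine roots $a$ with $a(\lambda)<0$.

\begin{Lem}\label{L:O}
Let $\lambda\in P'$ and $i\in I$.
\begin{itemize}
\item[(a)] $D_i*O_\lambda$ equals $O_{s_i\lambda}$ if $\alpha_i(\lambda)>0$, and equals $O_\lambda$ otherwise.
\item[(b)] $O_\lambda=\sum_\kappa c_{\lambda\kappa}Y^\kappa$, where $\kappa$ runs over $\conv(\lambda)\cap(\lambda+Q')$ and $c_{\lambda\lambda}\ne0$. The coefficients are integer polynomials, independent of $K$ and $q$, in the elements $(1-X^a)^{-1}$, where $a$ runs over the affine roots.
\item[(c)] If $\alpha_i(\lambda)<0$, then $Y^\lambda$ does not occur in $O_{s_i\lambda}$.
\end{itemize}
\end{Lem}

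\begin{proof}
Put $x=x_\lambda$. The product $D_iD_x$ equals $D_{s_ix}$ if $s_ix>x$, and equals $D_x$ otherwise. The second case occurs exactly when $\alpha_i(\lambda)<0$. This gives~(a).

We have $D_i=(1-X^{-\alpha_i})^{-1}+(1-X^{\alpha_i})^{-1}s_i$. Expanding the product gives $D_x=\sum_{y\le x}c_yy$, with coefficients of the stated form and $c_x=\prod_j(1-X^{a_j})^{-1}$. Thus $O_\lambda=\sum_{y\le x}c_yY^{y(0)}$, and every $y(0)$ lies in $\lambda+Q'$. No element shorter than $x$ takes $0$ to $\lambda$. Hence $c_{\lambda\lambda}=c_x$, and (c) follows as well.

It remains to see that $y(0)\in\conv(\lambda)$ for $y\le x$. The Bruhat order is generated by the relations $y<s_ay$, where $a=\alpha+md_\alpha$ is a positive affine root. For such a relation, $\kappa=y(0)$ satisfies $a(\kappa)\ge0$. As $m\ge0$, we get
$$|(\kappa,\alpha)|\le(\kappa,\alpha)+2md_\alpha=|(s_a\kappa,\alpha)|.$$
So $\kappa$ lies on the segment joining $s_a\kappa$ and $s_\alpha s_a\kappa$, and $\conv(\kappa)\subset\conv(s_a\kappa)$.
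\end{proof}

\subsection{The generators}
For $\nu\in P'_-$ and $i\in I$ we define
\begin{equation}\label{E:MN}
M_\nu=O_\nu,\qquad M_i=M_{-\omega'_i},\qquad N_i=X^{\omega_i}\big(O_{-\omega'_i}-O_{-s_i\omega'_i}\big).
\end{equation}

\begin{Lem}\label{L:inv}
The operators $M_\nu$ and $N_i$ are $W$-invariant. Their initial terms are $\ini(M_\nu)=c_{\nu\nu}Y^\nu$ and $\ini(N_i)=X^{\omega_i}\ini(M_i)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{L:O}(a), $M_\nu$ is fixed by $D_j$, hence by $s_j$, for all $j\in I$. Put $u=O_{-\omega'_i}-O_{-s_i\omega'_i}$. For $j\ne i$ the root $s_i\alpha_j$ is positive, so $\alpha_j(-s_i\omega'_i)\le0$. Hence $s_j$ fixes $u$, and therefore $N_i$. On the other hand $D_i*u=0$, which means that $s_i(u)=X^{\alpha_i}u$. So $s_i$ fixes $N_i=X^{\omega_i}u$ too. The initial terms are given by Lemma~\ref{L:O}(b),(c).
\end{proof}

\begin{Thm}\label{T:weight}
Let $K$ be algebraically closed. There is an isomorphism of $K$-algebras $\Phi\colon F\to F^W$ such that
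\begin{equation}\label{E:Phi}
\Phi(Y^{-\omega'_i})=M_i,\qquad \Phi(X^{\omega_i}Y^{-\omega'_i})=N_i\qquad(i\in I).
\end{equation}
\end{Thm}

The proof occupies Sections~\ref{S:whit} and~\ref{S:proof}.

\begin{Rem}
In type $A_1$, with $x=X^{\omega}$ and $y=Y^{\omega'}$, we get
$$M=(x-x^{-1})^{-1}(xy-x^{-1}y^{-1}),\qquad N=(x-x^{-1})^{-1}(y-y^{-1}).$$
Up to conventions, these are the generators found in~\cite[\S13.6]{SV}.
\end{Rem}

\section{$q$-Whittaker polynomials}\label{S:whit}

In this section $K=\BR$, the number $q\in(0,1)$ is transcendental, and $q^r$ has its usual meaning. The polynomials $H_\mu$ below are the Macdonald polynomials at $t=0$. Their orthogonality and their connection with Demazure operators are well known~\cite{M,Sa,I}. We derive the facts that we need, because the same argument computes the action of $N_i$.

\subsection{The constant term pairing}
The product $\Delta=\prod_{a>0}(1-X^a)$ over the positive affine roots is a holomorphic function on the torus $\Hom(P,\BC^\times)$. Let $\CT$ denote the constant term of the Laurent expansion of such a function. It is invariant under $\hW$. For $f,g\in\BR[P]$ we set
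$$[f,g]=\CT(fg\Delta).$$
Let $f\mapsto\bar f$ be the linear map with $\overline{X^\mu}=X^{-\mu}$.

Let $\zeta\in P\oplus\BQ$, and put $n=\langle\zeta,\alpha_i^\vee\rangle$, where the pairing is applied to the gradients. Then
\begin{equation}\label{E:string}
D_iX^\zeta=\begin{cases}\sum_{j=0}^{n}X^{\zeta-j\alpha_i}&\text{if } n\ge0,\\[2pt]
-\sum_{j=1}^{-n-1}X^{\zeta+j\alpha_i}&\text{if } n<0.\end{cases}
\end{equation}
In particular all the $D_x$ preserve $\BR[P]$.

\begin{Lem}\label{L:adj}
\textup{(a)} $[D_xf,g]=[f,D_{x^{-1}}g]$ for all $x\in\hW$.

\textup{(b)} The form $[f,\bar g]$ on $\BR[P]^W$ is symmetric and positive definite.
\end{Lem}

\begin{proof}
(a) The elements of $\Omega$ fix $\Delta$. Write $\Delta=(1-X^{\alpha_i})\Delta_i$, so that $s_i\Delta_i=\Delta_i$. Then
$$[D_if,g]=\CT\big(s_i(f)g\Delta_i\big)-\CT\big(X^{\alpha_i}fg\Delta_i\big),$$
and both terms are symmetric in $f$ and $g$.

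(b) The Weyl denominator formula gives $\sum_{w\in W}w\Delta=\prod_{\alpha\in R}\prod_{m\ge0}(1-q^{md_\alpha}X^\alpha)$. So $|W|\,[f,\bar g]$ is the integral of $f\bar g$ over the compact torus against the weight $\prod_{\alpha>0}\prod_{m\ge0}|1-q^{md_\alpha}X^\alpha|^2$.
\end{proof}

For $\mu\in P$ let $E_\mu$ be the span of the $X^\eta$ with $\eta\in P\cap\conv(\mu)$. Let $E^\circ_\mu\subset E_\mu$ be the span of those with $\eta\notin W\mu$. By~\eqref{E:string}, both spaces are stable under all the $D_x$. By Lemma~\ref{L:adj}(a), so is
$$U_\mu=\{f\in E_\mu\ :\ [f,E^\circ_{-\mu}]=0\}.$$

\begin{Lem}\label{L:H}
The $W$-invariant elements of $U_\mu$ form a line. It is spanned by a polynomial $H_\mu$ in which $X^\mu$ has coefficient $1$, and $\overline{H_\mu}=H_{-\mu}$.
\end{Lem}

\begin{proof}
Let $w_0$ be the longest element of $W$. The operator $D_{w_0}$ projects $E^\circ_{-\mu}$ onto its invariants, and $[f,g]=[f,D_{w_0}g]$ for invariant $f$. So the space in question is the orthogonal complement of the hyperplane $(E^\circ_\mu)^W$ in $E_\mu^W$, with respect to the form of Lemma~\ref{L:adj}(b). The last claim holds because $f\mapsto\bar f$ is an isometry of this form.
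\end{proof}

\begin{Lem}\label{L:coef}
Let $\mu\in P_-$, and let $\lambda\in P'$ satisfy $\langle\lambda,\alpha'^\vee\rangle\le1$ for all $\alpha>0$. Then $O_\lambda H_\mu\in U_\mu$, and the coefficient of $X^\mu$ in it is $q^{-(\lambda,\mu)}$.
\end{Lem}

\begin{proof}
Put $x=x_\lambda$. Then $O_\lambda H_\mu=D_xH_\mu\in U_\mu$. For $\xi\in W\mu+\BQ$ and $f\in E_\mu$, let $\phi_\xi(f)$ be the coefficient of $X^\xi$ in $f$; thus $\phi_{\xi+r}=q^{-r}\phi_\xi$. The gradient of $\xi$ is an extreme point of $\conv(\mu)$, so~\eqref{E:string} gives
$$\phi_\xi(D_if)=\phi_{s_i\xi}(f)\qquad\text{if }\langle\xi,\alpha_i^\vee\rangle\le0.$$
Also $\phi_\xi(\pi f)=\phi_{\pi^{-1}\xi}(f)$ for $\pi\in\Omega$.

By~\eqref{E:d} and our assumption, a positive affine root with $a(\lambda)<0$ has a positive root as its gradient. Hence $\langle\mu,a_j^\vee\rangle\le0$ for all the roots $a_j$ of Section~\ref{SS:dem}. We can therefore apply the above rule along a reduced expression of $x$, and obtain $\phi_\mu(D_xH_\mu)=\phi_{x^{-1}\mu}(H_\mu)$. The affine function $x^{-1}\mu$ has gradient in $W\mu$ and constant term $(\lambda,\mu)$, which gives the result.
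\end{proof}

\begin{Prop}\label{P:action}
For $\mu\in P_-$ and $\nu\in P'_-$ we have $M_\nu H_\mu=q^{-(\nu,\mu)}H_\mu$. If also $\mu+\omega_i\in P_-$, then
$$N_iH_\mu=q^{(\omega'_i,\mu)}\big(1-q^{-(\alpha'_i,\mu)}\big)H_{\mu+\omega_i}.$$
\end{Prop}

\begin{proof}
The first claim follows from Lemmas~\ref{L:inv}, \ref{L:H} and~\ref{L:coef}.

Lemma~\ref{L:coef} applies to $-\omega'_i$ and to $-s_i\omega'_i=-\omega'_i+\alpha'_i$. Hence $f=N_iH_\mu$ equals $X^{\omega_i}h$ with $h\in U_\mu$, and the coefficient of $X^{\mu+\omega_i}$ in $f$ is the scalar in the statement. Since $f$ is invariant, it suffices to prove that $f\in U_{\mu+\omega_i}$.

The exponents of $f$ form a $W$-stable subset of $\mu+\omega_i+C$. So $f\in E_{\mu+\omega_i}$ by~\eqref{E:conv}. Now let $\eta$ be a weight in $\conv(\mu+\omega_i)$ which is not a vertex. By~\eqref{E:conv}, the translate $\conv(\mu+\omega_i)-\omega_i$ is contained in $\conv(\mu)$. Hence $\eta-\omega_i$ lies in $\conv(\mu)$ and is not a vertex of it. Therefore $[f,X^{-\eta}]=[h,X^{-(\eta-\omega_i)}]=0$.
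\end{proof}

We say that a property holds for \emph{deep} $\mu$ if it holds for all $\mu$ in some translate $\mu_0+P_-$ with $\mu_0\in P_-$.

\begin{Lem}\label{L:faith}
If $u\in\cD$ annihilates $H_\mu$ for deep $\mu$, then $u=0$.
\end{Lem}

\begin{proof}
Suppose $u\ne0$. Clearing denominators, we may assume $u=\sum u_{\xi\lambda}X^\xi Y^\lambda\in A$. Let $\xi$ be the least exponent of $X$ that occurs. The coefficient of $X^{\xi+\mu}$ in $uH_\mu$ is $\sum_\lambda u_{\xi\lambda}q^{-(\lambda,\mu)}$. This cannot vanish on $\mu_0+P_-$, because the characters $\mu\mapsto q^{-(\lambda,\mu)}$ of $P_-$ are distinct.
\end{proof}

\begin{Cor}\label{C:rel}
For $\nu,\nu'\in P'_-$ and $i,j\in I$ we have
\begin{gather*}
M_\nu M_{\nu'}=M_{\nu+\nu'},\qquad M_\nu N_i=q^{-(\nu,\omega_i)}N_iM_\nu,\\
q^{-(\omega'_i,\omega_j)}N_iN_j=q^{-(\omega'_j,\omega_i)}N_jN_i.
\end{gather*}
\end{Cor}

\begin{proof}
By Proposition~\ref{P:action}, the two sides of each relation agree on $H_\mu$ for deep $\mu$. For the last relation we use that $(\alpha'_i,\omega_j)=0$ when $i\ne j$. Now apply Lemma~\ref{L:faith}.
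\end{proof}

We will also need a weak form of the Pieri rule.

\begin{Lem}\label{L:pieri}
For every $f\in\BR[P]^W$ there is a finite set $S\subset P$ such that, for deep $\mu$,
$$fH_\mu=\sum_{\eta\in S}a_\eta(\mu)H_{\mu+\eta},\qquad a_\eta(\mu)\in\BR.$$
\end{Lem}

\begin{proof}
We first check that the $H_\mu$, $\mu\in P_-$, are pairwise orthogonal. For invariant $g$ we have
$$[M_\nu g,H_{-\mu}]=[g,D_{w_0}D_{t_{-\nu}}H_{-\mu}]=c\,[g,H_{-\mu}],$$
where the constant $c$ does not depend on $g$, by Lemma~\ref{L:H}. Taking $g=H_\mu$ gives $c=q^{-(\nu,\mu)}$. Taking $g=H_{\mu'}$ with $\mu'\in P_-\setminus\{\mu\}$, and $\nu$ with $(\nu,\mu')\ne(\nu,\mu)$, gives $[H_{\mu'},\overline{H_\mu}]=0$.

Choose $\xi\in V$ such that all exponents of $f$ and of $\bar f$ lie in $\xi+C$. The $H_\mu$ are unitriangular with respect to the orbit sums. So if $H_{\mu'}$, $\mu'\in P_-$, occurs in $fH_\mu$, then $\mu'\in\mu+\xi+C$. In this case $H_\mu$ occurs in $\bar fH_{\mu'}$ by orthogonality, so $\mu\in\mu'+\xi+C$. Thus $\mu'-\mu$ lies in the bounded set $(\xi+C)\cap(-\xi-C)$.
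\end{proof}

\section{The isomorphism for weight lattices}\label{S:proof}

\subsection{Construction of $\Phi$}\label{SS:constr}
Let $\cR=\BZ[q^r:r\in\BQ]$ be the group ring of $\BQ$. For a commutative $\cR$-algebra $B$, let $\cD(B)$ be the ring of difference operators $\sum g_\lambda Y^\lambda$ with coefficients in the localization of $B[P]$ at all the $1-X^a$. By Lemma~\ref{L:O}(b), the operators $M_\nu,N_i$ are defined in $\cD(\cR)$, and hence in every $\cD(B)$. The transcendental number of Section~\ref{S:whit} gives an embedding $\cR\subset\BR$. So the relations of Corollary~\ref{C:rel} hold in $\cD(\cR)$, and therefore in every $\cD(B)$.

Now let $K$ be any field as in Section~\ref{SS:torus}. Let $A^+\subset A$ be the subalgebra generated by the $Y^{-\omega'_i}$ and the $X^{\omega_i}Y^{-\omega'_i}$. The exponents of these monomials form a basis of $P\oplus P'$. So $A^+$ is a quantum polynomial ring with skew field of fractions $F$. Its defining relations are among those of Corollary~\ref{C:rel}, so~\eqref{E:Phi} defines a homomorphism $\Phi\colon A^+\to\cD^W$.

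\begin{Lem}\label{L:inj}
The homomorphism $\Phi$ is injective. Hence it extends to an embedding $\Phi\colon F\to F^W$.
\end{Lem}

\begin{proof}
The map $\nu\mapsto\ini(M_\nu)=c_{\nu\nu}Y^\nu$ is multiplicative, and $\ini(M_\nu)$ commutes with the $X^\mu$ in the same way as $Y^\nu$. By Lemma~\ref{L:inv} it follows that $\ini\Phi(X^\mu Y^\nu)=c_{\nu\nu}X^\mu Y^\nu$ for every monomial $X^\mu Y^\nu\in A^+$. So if $0\ne u\in A^+$ has initial term $gY^\nu$, then $\Phi(u)$ has initial term $c_{\nu\nu}gY^\nu\ne0$.
\end{proof}

\begin{Prop}\label{P:real}
In the setting of Section~\ref{S:whit} we have $\Phi(F)=F^W$.
\end{Prop}

\begin{proof}
The initial exponent of a nonzero element of $\cD^W$ is antidominant. In Steps~1 and~4 we repeatedly cancel the initial term of such an element, keeping all the exponents of $Y$ inside a fixed ball centered at $0$. This process terminates, because the ball contains finitely many points of $P'$.

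\emph{Step 1. An operator $u\in\cD^W$ commuting with all the $M_\nu$ is a linear combination of them.} Write $\ini(u)=g\ini(M_\lambda)$ with $g\in\BR(P)$. Comparing the initial terms of $M_\nu u$ and $uM_\nu$ gives $t_\nu(g)=g$ for all $\nu\in P'_-$. These translations are Zariski dense in the torus, so $g$ is a constant. We replace $u$ by $u-gM_\lambda$ and repeat.

\emph{Step 2. Homogeneous components.} We say that $u\in\cD^W$ is \emph{homogeneous of degree} $\eta\in P$ if $uH_\mu\in\BR H_{\mu+\eta}$ for deep $\mu$. Degrees add under multiplication, and $N_i$ has degree $\omega_i$.

Let $f\in\BR[P]^W$, take $S$ as in Lemma~\ref{L:pieri}, and put $n=|S|-1$. Choose $\nu\in P'_-$ such that the numbers $z_\eta=q^{-(\nu,\eta)}$, $\eta\in S$, are distinct. The Vandermonde system
$$M_\nu^jfM_\nu^{n-j}=\sum_{\eta\in S}z_\eta^jf_\eta\qquad(0\le j\le n)$$
has a unique solution $f_\eta\in\cD^W$. Applying it to $H_\mu$, we find that
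$$f_\eta H_\mu=q^{-n(\nu,\mu)}a_\eta(\mu)H_{\mu+\eta}$$
for deep $\mu$. Thus $fM_\nu^n=\sum f_\eta$ is a sum of homogeneous operators.

In particular, take $f=H_{-\rho}$, where $\rho=\sum_i\omega_i$. Then $a_{-\rho}(\mu)=1$, so there is a nonzero homogeneous operator $J$ of degree $-\rho$.

\emph{Step 3. The field $\BR(P)^W$ lies in $\Phi(F)$.} An operator of degree $0$ commutes with the $M_\nu$ by Lemma~\ref{L:faith}, so it lies in $\Phi(F)$ by Step~1. Applying this to $J\prod_iN_i$ shows that $J\in\Phi(F)$. Let $u$ be homogeneous of degree $\eta$. For large $r$ we have $r\rho-\eta=\sum r_i\omega_i$ with all $r_i\ge0$. Then $uJ^r\prod_iN_i^{r_i}$ has degree $0$, and so $u\in\Phi(F)$. By Step~2 we get $\BR[P]^W\subset\Phi(F)$, and the claim follows.

\emph{Step 4. The ring $\cD^W$ lies in $\Phi(F)$.} Here we follow an argument from the theory of Galois orders~\cite{FO}. Put $\Gamma=\BR(P)^W$, and let $\lambda\in P'_-$ have stabilizer $W_\lambda$. The subring $\Gamma\cdot t_\lambda(\Gamma)$ is an intermediate field of the Galois extension $\BR(P)/\Gamma$. Suppose that $w\in W$ fixes it pointwise. Then $t_{-\lambda}wt_\lambda$ acts as an element of $W$. Since $\hW$ acts faithfully on $\BR(P)$, we get $w\in W_\lambda$. Hence $\Gamma\cdot t_\lambda(\Gamma)=\BR(P)^{W_\lambda}$.

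Now let $u\in\cD^W$ have initial term $g\ini(M_\lambda)$. Then $g$ is $W_\lambda$-invariant, so $g=\sum_jg_jt_\lambda(g'_j)$ with $g_j,g'_j\in\Gamma$. The operator $\sum_jg_jM_\lambda g'_j$ lies in $\Phi(F)$ by Step~3, and it has the same initial term as $u$. We subtract it from $u$ and repeat.

By Lemma~\ref{L:trace}, the skew field $F^W$ is generated by $\cD^W$. This finishes the proof.
\end{proof}

\subsection{Specialization}
It remains to pass from one real value of $q$ to all values. The point is that $\Phi$ is injective in every specialization.

\begin{proof}[Proof of Theorem~\ref{T:weight}]
By Lemmas~\ref{L:trace} and~\ref{L:inj}, it suffices to show that each $\tau=\tr(X^\mu Y^\lambda)$ lies in $\Phi(F)$. Since $K$ is algebraically closed, the homomorphism $\cR\to K$ extends to a homomorphism $\varphi\colon\cV\to K$, where $\cV\supset\cR$ is a valuation ring of the field $\BR$; see~\cite[Theorem~5.21]{AM}.

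By Proposition~\ref{P:real}, over $\BR$ there is a relation
$$\tau\,\Phi(u)=\Phi(v),\qquad u,v\in A^+,\quad u\ne0.$$
Divide $u$ and $v$ by a coefficient of least valuation among all their coefficients. Then all these coefficients lie in $\cV$, and one of them equals $1$. The relation now holds in $\cD(\cV)$. Applying $\varphi$, we obtain a relation $\tau\,\Phi(u_0)=\Phi(v_0)$ over $K$, in which $u_0$ and $v_0$ are not both zero. If $u_0$ were zero, then $v_0$ would be zero by Lemma~\ref{L:inj}. So $u_0\ne0$, and $\tau=\Phi(v_0u_0^{-1})$.
\end{proof}

\section{Arbitrary lattices}\label{S:lattices}

\subsection{Doubled reflection lattices}\label{SS:doubled}
Let $\Lambda$ be a free abelian group of finite rank, and let $W\subset GL(\Lambda)$ be a finite group. We assume that
$$\Lambda\otimes\BQ\cong V\oplus V\oplus(\text{a trivial representation}),$$
where $W$ acts on the $\BQ$-vector space $V$ as a group generated by reflections. From now on $V$ may be reducible. By a reflection of $W$ we mean an element acting on $V$ as a reflection.

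Let $b\colon\Lambda\times\Lambda\to\BZ$ be a $W$-invariant bilinear form, possibly degenerate, of one of the following two kinds:
\begin{itemize}
\item[(i)] $b$ is alternating;
\item[(ii)] $\Lambda=L\oplus L'$ with $W$-stable summands, each rationally isomorphic to $V$ up to trivial summands, and $b(L,L)=b(L',L')=0$.
\end{itemize}
For a field $k$ and $q\in k^\times$, let $A(\Lambda,b)$ be the $k$-algebra with the basis $z^m$, $m\in\Lambda$, and the product $z^mz^{m'}=q^{b(m,m')}z^{m+m'}$. Let $F(\Lambda,b)$ be its skew field of fractions. The group $W$ acts by $w(z^m)=z^{wm}$. The algebra of $q$-difference operators from the Introduction is of the second kind, with $b(\mu,\lambda)=\langle\mu,\lambda\rangle$ and $b(\lambda,\mu)=0$.

\begin{Thm}\label{T:main}
For every field $k$ and every $q\in k^\times$, there is an isomorphism of $k$-algebras $F(\Lambda,b)\cong F(\Lambda,b)^W$.
\end{Thm}

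We first find the root systems. Write $W=\prod_cW_c$ with irreducible Weyl groups $W_c$, and let $V_c$ be their reflection representations, equipped with invariant positive definite forms. Then
$$\Lambda\otimes\BQ=V_0\oplus\bigoplus_cV_c\otimes\BQ^2,$$
where $W$ acts trivially on $V_0$. Let $\Lambda_0$ be the projection of $\Lambda$ to $V_0$.

\begin{Lem}\label{L:lattice}
For each $c$ one can choose a basis $e,e'$ of $\BQ^2$ and reduced root systems $R_c,R'_c\subset V_c$ with Weyl group $W_c$, such that:
\begin{itemize}
\item[(a)] $(1-s_\alpha)\Lambda=\BZ(\alpha\otimes e)\oplus\BZ(\alpha'\otimes e')$ for all $\alpha\in R_c$;
\item[(b)] $\Lambda$ has finite index in $\widetilde\Lambda=\Lambda_0\oplus\bigoplus_c(P_c\otimes e\oplus P'_c\otimes e')$;
\item[(c)] $b$ vanishes on $V_c\otimes e$ and on $V_c\otimes e'$.
\end{itemize}
\end{Lem}

\begin{proof}
Start with any reduced root system of $W_c$. For its root $\beta$ we have $(1-s_\beta)\Lambda=\beta\otimes L_\beta$, where the lattice $L_\beta\subset\BQ^2$ depends only on the orbit of $\beta$. There are at most two orbits. By the theorem on elementary divisors, there is a basis $e,e'$ such that $L_\beta=\BZ u_\beta e\oplus\BZ u'_\beta e'$ for all $\beta$, with positive rational numbers $u_\beta,u'_\beta$. In case~(ii) we take the basis given by the decomposition $L\oplus L'$, which has this property.

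Put $R_c=\{u_\beta\beta\}$ and $R'_c=\{u'_\beta\beta\}$. Then (a) holds. If $m\in\Lambda$ has the component $\mu\otimes e+\lambda\otimes e'$ in $V_c\otimes\BQ^2$, then (a) shows that $\langle\mu,\alpha^\vee\rangle$ and $\langle\lambda,\alpha'^\vee\rangle$ are integers. Taking for $m$ the generators in~(a), we see that $R_c$ and $R'_c$ are root systems. Taking arbitrary $m$ gives~(b).

Finally, every invariant bilinear form on $V_c$ is symmetric. This gives (c) in case~(i), and in case~(ii) it holds by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $A=A(\Lambda,b)$ and $F=F(\Lambda,b)$. Let $K$ be an algebraic closure of $k$, and extend $n\mapsto q^n$ to a homomorphism $\BQ\to K^\times$. Define the quantum torus $\widetilde A$ of $\widetilde\Lambda$ over $K$ by the same formula as $A$, and let $\widetilde F\supset F$ be its skew field of fractions.

\emph{The isomorphism for $\widetilde F$.} Distinct isotypic components are orthogonal for $b$. So $\widetilde A=A_0\otimes\bigotimes_cA_c$, where $W$ acts trivially on $A_0$. By Lemma~\ref{L:lattice}(c), the elements $X^\mu=z^{\mu\otimes e}$ and $Y^\lambda=z^{\lambda\otimes e'}$ identify $A_c$ with the algebra of Section~\ref{SS:torus} for the homomorphism $r\mapsto q^{n_cr}$. Here $n_c\in\BQ$ is defined by
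$$b(\mu\otimes e,\lambda\otimes e')-b(\lambda\otimes e',\mu\otimes e)=n_c(\lambda,\mu).$$
The tensor product of the skew fields of $A_0$ and the $A_c$ is a localization of $\widetilde A$, so it embeds in $\widetilde F$. Hence the identity of $A_0$ and the maps of Theorem~\ref{T:weight} combine to an embedding $\Phi\colon\widetilde F\to\widetilde F^W$. The trace of a monomial is a product of traces taken in the separate factors, so it lies in the image. By Lemma~\ref{L:trace}, $\Phi$ is an isomorphism.

\emph{The inclusion $\Phi(F)\subset F$.} Let $\alpha\in R_c$, and choose $m\in\Lambda$ with $(1-s_\alpha)m=\alpha'\otimes e'$. By~\eqref{E:d},
$$n_cd_\alpha=b(\alpha\otimes e,m)-b(m,\alpha\otimes e)\in\BZ.$$
So $q_\alpha=q^{n_cd_\alpha}$ lies in $k$. Let $F_1\subset F$ be the skew subfield generated over $k$ by all the $X^\alpha$ and $Y^{\alpha'}$, for all $c$. Conjugation by a monomial of $\widetilde A$ multiplies $X^\alpha$ and $Y^{\alpha'}$ by integer powers of $q_\alpha$, so it preserves $F_1$. Therefore the monomials $u\in\widetilde A$ (with arbitrary nonzero scalar coefficients) which satisfy
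\begin{equation}\label{E:graded}
\Phi(u)\in uF_1^\times
\end{equation}
form a group. It contains the monomials of $A_0$, and by Lemma~\ref{L:O}(b) it contains the generators~\eqref{E:Phi} of each $A_c$. Thus~\eqref{E:graded} holds for all monomials. In particular $\Phi(F)\subset F^W$.

\emph{Descent.} The right $A$-module $\widetilde A$ is free, with a basis of monomials $u_j=\kappa z^m$. Here $\kappa$ runs over a basis of $K/k$, the element $m$ runs over representatives of $\widetilde\Lambda/\Lambda$, and we may take $u_0=1$. We claim that $\widetilde F=\bigoplus_ju_jF$. The sum is direct, as one sees by clearing denominators. Any element of $\widetilde F$ has the form $v^{-1}v'$, where $v,v'$ lie in a subring $A'\supset A$ of $\widetilde A$ which is finitely generated as a right $A$-module. Left multiplication by $v$ is injective on the finite dimensional right $F$-space $A'F$, hence bijective. So $v^{-1}v'\in A'F$, which proves the claim.

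Now let $f\in F^W$. Write $f=\Phi(\sum_ju_jf_j)$ with $f_j\in F$. By~\eqref{E:graded}, the term $\Phi(u_jf_j)$ lies in $u_jF$. Hence $f_j=0$ for $j\ne0$, and $f=\Phi(f_0)$.
\end{proof}

\subsection{Rescalings}
The torus $\BT=\Hom(\Lambda,k^\times)$ acts on $A(\Lambda,b)$ by rescaling the monomials, so $\BT\rtimes W$ acts on $F(\Lambda,b)$. The groups considered in~\cite{FH,H} are generated by rescalings and transpositions. They are examples of the following situation.

\begin{Cor}\label{C:transl}
Let $k$ be algebraically closed, and let $b$ be alternating. Let $G\subset\BT\rtimes W$ be a finite group generated by elements of $\BT$ and by $\BT$-conjugates of reflections of $W$. Then $F(\Lambda,b)^G\cong F(\Lambda_1,b)$, where $\Lambda_1\subset\Lambda$ is the annihilator of $G\cap\BT$.
\end{Cor}

\begin{proof}
We may replace $W$ by the image of $G$. The invariants of $G\cap\BT$ are $F(\Lambda_1,b)$, so we may also replace $\Lambda$ by $\Lambda_1$. Then $G\to W$ is bijective.

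A set of reflections generating $W$ meets every conjugacy class of reflections. Hence each simple reflection $s_i$ lifts to an element $\tau_is_i\tau_i^{-1}\in G$ with $\tau_i\in\BT$. This element depends only on the restriction of $\tau_i$ to $(1-s_i)\Lambda$. The sum of these sublattices is direct, and $k^\times$ is divisible. So a single $\tau\in\BT$ has all the prescribed restrictions. Then $G=\tau W\tau^{-1}$, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{Rem}
We do not treat the non-real complex reflection groups acting on lattices with complex multiplication, such as the Eisenstein and Gaussian lattices. For $\Lambda$ of rank two these are the cyclic groups of orders $3$, $4$ and $6$, which are covered by~\cite{Fr}.
\end{Rem}

\section{Classical limit and double affine Hecke algebras}

\subsection{The classical limit}
Let $\Lambda$ and $W$ be as in Section~\ref{SS:doubled}. For $q=1$ the skew field $F(\Lambda,b)$ is the field $k(\Lambda)$ of rational functions on a torus. A $W$-invariant alternating form $\varpi$ on $\Lambda$ defines the log-canonical Poisson bracket $\{z^m,z^{m'}\}=\varpi(m,m')z^{m+m'}$.

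\begin{Cor}\label{C:rational}
The field $k(\Lambda)^W$ is purely transcendental over $k$. If $k$ has characteristic zero, then $k(\Lambda)^W\cong k(\Lambda)$ as Poisson fields.
\end{Cor}

\begin{proof}
The first claim is Theorem~\ref{T:main} with $b=0$. For the second one, it suffices to check that $\Phi$ preserves the brackets of the generators~\eqref{E:Phi} of each factor $A_c$. Write $\varpi(\mu\otimes e,\lambda\otimes e')=n(\lambda,\mu)$ on this factor. Make $B=K[\epsilon]/(\epsilon^2)$ into an $\cR$-algebra by $q^r\mapsto1+nr\epsilon$. The commutator in $\cD(B)$ is $\epsilon$ times the Poisson bracket. So the required equalities follow from the relations of Corollary~\ref{C:rel}, which hold in $\cD(B)$ by Section~\ref{SS:constr}.
\end{proof}

\begin{Rem}
In particular, $(T\times T)/W$ is rational for a split maximal torus $T$ of any split reductive group. Over $\BC$ this quotient is the normalization of the main component of the character variety of $\BZ^2$, see~\cite{Si}. That component is therefore rational.
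\end{Rem}

\subsection{Double affine Hecke algebras}
We return to the setting of Section~\ref{S:ops}, with $K$ algebraically closed. Choose $v_i\in K^\times$, $i\in I\sqcup\{0\}$, with $v_i=v_j$ whenever $s_i$ and $s_j$ are conjugate in $\hW$. The double affine Hecke algebra $\cH$ is the subalgebra of $\cS$ generated by $K[P]$, by $\Omega$, and by the Demazure--Lusztig operators
$$T_i=v_is_i+(v_i-v_i^{-1})(X^{\alpha_i}-1)^{-1}(s_i-1),$$
see~\cite[Chapter~3]{Ch}. The following is a quantum Gelfand--Kirillov property for $\cH$.

\begin{Cor}\label{C:daha}
For all values of the parameters, the classical left ring of fractions of $\cH$ is isomorphic to $\Mat_{|W|}(F)$.
\end{Cor}

\begin{proof}
The coefficient of $s_i$ in $T_i$ is nonzero, so $K(P)\cH=\cS$ by induction on the length in $\hW$. Every element of $F\rtimes W$ has the form $u^{-1}h$ with $0\ne u\in A$ and $h\in\cS$. Multiplying $u$ and $h$ on the left by a suitable nonzero element of $K[P]$, we can arrange that $u,h\in\cH$. Since $F\rtimes W$ is artinian, it is the classical left ring of fractions of $\cH$.

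By Galois descent for the extension $K(P)/K(P)^W$, the right $F^W$-space $F$ has dimension $|W|$. The natural map $F\rtimes W\to\End_{F^W}(F)$ is injective, by the invertibility of the matrix $(w(g_j))$ from the proof of Lemma~\ref{L:trace}. Both sides have dimension $|W|$ as left $F$-spaces. Hence $F\rtimes W\cong\Mat_{|W|}(F^W)$, and it remains to apply Theorem~\ref{T:weight}.
\end{proof}

\end{document}
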